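\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}

\begin{document}

\title{A short proof of the phase transition for $q$-TASEP\\ with slower particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barraquand proved that slowing down finitely many particles of the $q$-TASEP with step initial condition produces the Baik--Ben Arous--P\'ech\'e transition. We give a short proof of this theorem, for every $q\in(0,1)$ and every macroscopic position. We compare the position of a particle with the leftmost point of a Schur measure whose parameters form geometric progressions. The integrand to be analysed is then a rational function times an exponential, and one elementary inequality controls it on both contours in all three regimes.
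\end{abstract}
\keywords{$q$-TASEP, Schur measure, Tracy--Widom distribution, BBP transition.}

\section{Introduction and main result}

The $q$-TASEP of Borodin and Corwin \cite{BC} is an exclusion process on $\Z$ in which a particle slows down as it approaches the one ahead. At $q=0$ it is the usual TASEP, which is determinantal. There, a few slow particles turn Tracy--Widom fluctuations into those of the top eigenvalue of a finite GUE matrix, through the critical laws found by Baik, Ben Arous and P\'ech\'e (BBP) for spiked covariance matrices \cite{BBP,Baik}.

For $q>0$ and equal rates, Ferrari and Vet\H o \cite{FV} obtained the Tracy--Widom limit under a restriction on the macroscopic position. Barraquand \cite{Bar} removed the restriction and established the whole transition. Both proofs start from a Fredholm determinant of Mellin--Barnes type \cite{BCF}, whose kernel contains infinite $q$-Pochhammer symbols and the factor $1/\sin\pi(Z-W)$. Reaching steep descent contours means crossing an unbounded number of poles of this factor, and the hard part of \cite{Bar} is a case-by-case estimate of the residues. The Mellin--Barnes method is also used for discrete-time models \cite{Veto}. A different Fredholm determinant was derived by Imamura and Sasamoto \cite{IS} from Ramanujan's summation formula and a theta function identity.

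We start instead from the more elementary determinant of Cauchy type \cite{BC,BCS}, a finite-time identity with an explicit kernel on a circle. It is the only fact about the $q$-TASEP that we quote, and we quote no limit theorem. A few lines of linear algebra turn it into a comparison with a Schur measure (Proposition \ref{prop:compare}). Since that measure is positive, we can pass to a gap probability before doing any analysis. No sine or infinite product is then left in the integrand, so there are no residues to estimate. The only global estimate is Lemma \ref{lem:rays}, and each regime reduces to computing three Taylor coefficients.

Transferring asymptotics from a Schur measure through a multiplicative functional is an idea of Borodin \cite{Bor}, who applied it to stochastic vertex models. Parameters in geometric progression also occur there, and identity \eqref{eq:match} below should be seen as a limiting form of his matching. His method gives the BBP transition for the stochastic six vertex model \cite[Appendix B]{AB}, and the Tracy--Widom limit for a discrete-time $q$-TASEP with a special jump parameter \cite{OP}. Related comparisons exist for the $q$-PushTASEP \cite{IMS,CH}. Here we reach the continuous-time $q$-TASEP by letting the progressions become long. The resulting integrals are of the kind met for correlated Wishart matrices \cite{BBP,EK}, where the contours are assembled from several pieces. We need only two lines at angles $\pm\pi/4$. This angle is already used for one of the two contours in \cite{Bar}.

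\subsection{The $q$-TASEP}

Fix $q\in(0,1)$ and positive rates $a_1,a_2,\dots$ Particles occupy sites $X_1(t)>X_2(t)>\cdots$ of $\Z$, starting from $X_i(0)=-i$. Particle $i$ moves one step to the right at rate $a_i(1-q^{X_{i-1}-X_i-1})$, where $X_0=+\infty$. We assume that $a_i=1$ for all but finitely many $i$, and put $\alpha=\min_i a_i=q^A$. When $\alpha<1$, we let $k$ be the number of particles of rate $\alpha$.

Write $(z;q)_\infty=\prod_{j\geqslant0}(1-zq^j)$. The $q$-digamma function is
\begin{equation}\label{eq:psi}
\Psi_q(\theta)=-\log(1-q)+\log q\sum_{j\geqslant0}\frac{q^{\theta+j}}{1-q^{\theta+j}}.
\end{equation}
A parameter $\theta>0$ selects the macroscopic position, through the following constants.

\begin{defi}[\cite{FV,Bar}]\label{def:constants}
Set
\begin{gather*}
\kappa=\frac{\Psi_q'(\theta)}{(\log q)^2q^\theta},\qquad
f=\kappa q^\theta-\frac{\Psi_q(\theta)+\log(1-q)}{\log q},\qquad
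\chi=\frac{\Psi_q'(\theta)\log q-\Psi_q''(\theta)}2,
\end{gather*}
and, when $\alpha<q^\theta$,
\[
g=\kappa\alpha-\frac{\Psi_q(A)+\log(1-q)}{\log q},\qquad
\sigma=(\log q)^2\kappa\alpha-\Psi_q'(A).
\]
\end{defi}

\subsection{Main result}

The three limit laws, normalized as in \cite{Bar}, have a common form.

\begin{defi}[Distribution functions]\label{def:laws}
The functions $F_{\rm GUE}(x)$, $F_{{\rm BBP},k,\mathbf b}(x)$ with $\mathbf b=(b,\dots,b)$, and $G_k(x)$ are the Fredholm determinants $\det(I-K_\Phi)_{L^2(x,\infty)}$ of
\[
K_\Phi(\lambda,\lambda')=\iint\frac{\Phi(z)e^{-\lambda z}}{\Phi(w)e^{-\lambda' w}}\,\frac{\dd z\,\dd w}{(2\pi\ii)^2(z-w)}
\]
for $\Phi(z)=e^{z^3/3}$, $(z-b)^ke^{z^3/3}$ and $z^ke^{z^2/2}$ respectively. Both contours run upwards. The $w$-contour passes to the right of any zero of $\Phi$ and to the left of the $z$-contour. In the first two cases, $z$ and $w$ go to infinity at angles $\pm\pi/3$ and $\pm2\pi/3$. In the third, the angles have absolute values in $(\pi/4,\pi/2)$ and $(3\pi/4,\pi)$.
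\end{defi}

The last kernel is conjugate to the Hermite kernel \cite{BK}, so $G_k$ is the law of the top eigenvalue of a $k\times k$ GUE matrix.

\begin{theorem}[Barraquand \cite{Bar}]\label{thm:main}
Fix $\theta>0$ and $c\in\R$. If $\alpha\geqslant q^\theta$, define $\xi_N$ by
\[
t=\kappa N+cq^{-\theta}N^{2/3},\qquad
X_N(t)=(f-1)N+cN^{2/3}-c^2\frac{(\log q)^3}{4\chi}N^{1/3}+\frac{\chi^{1/3}}{\log q}\,\xi_NN^{1/3}.
\]
If $\alpha<q^\theta$, define it by
\[
t=\kappa N+c\alpha^{-1}N^{1/2},\qquad
X_N(t)=(g-1)N+cN^{1/2}+\frac{\sigma^{1/2}}{\log q}\,\xi_NN^{1/2}.
\]
Then for every $x\in\R$,
\[
\lim_{N\to\infty}\PP(\xi_N<x)=
\begin{cases}
F_{\rm GUE}(x)&\text{if }\alpha>q^\theta,\\
F_{{\rm BBP},k,\mathbf b}(x)&\text{if }\alpha=q^\theta,\\
G_k(x)&\text{if }\alpha<q^\theta,
\end{cases}
\]
where $\mathbf b=(b,\dots,b)$ and $b=c(\log q)^2/(2\chi^{2/3})$.
\end{theorem}

\begin{rem}
In the third case, the statement in the arXiv version of \cite{Bar} reads $\xi_NN^{1/3}$. This is a misprint: the discussion and the proof there use $N^{1/2}$.
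\end{rem}

\section{Asymptotic analysis}

Let $J=X_N(t)+N$ be the number of jumps made by particle $N$. Given $\zeta>0$, a counterclockwise circle $\mathcal C$ centred at $0$ and a continuous function $\varphi$ on $\mathcal C$, put
\[
\Delta(\varphi)=\sum_{m\geqslant0}\frac{\zeta^m}{m!}\oint_{\mathcal C^m}\det\Big[\frac1{w_j-qw_i}\Big]_{i,j=1}^m\prod_{i=1}^m\varphi(w_i)\frac{\dd w_i}{2\pi\ii}.
\]
By Hadamard's inequality, the series converges and is continuous in $\varphi$ for the uniform norm. The Cauchy-type formula is the following. It is \cite[Theorem 3.2.16]{BC}; see also \cite[Section 3]{BCS} and \cite[Theorem 2.4 and Remark 2.5]{BC2}. Our $\zeta$ is $-\zeta$ in these references.

\begin{theorem}[\cite{BC,BCS}]\label{thm:cauchy}
For any $t>0$, any rates $a_1,\dots,a_N>0$ and any circle $\mathcal C$ as above enclosing them,
\[
\EE\Big[\frac1{(-\zeta q^J;q)_\infty}\Big]=\frac{\Delta(\varphi)}{(-\zeta;q)_\infty},
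\qquad\text{where }\ \varphi(w)=\frac{e^{(q-1)tw}}{\prod_{i=1}^N(1-w/a_i)}.
\]
\end{theorem}

\subsection{Comparison with a Schur measure}

Take $t,y_1,\dots,y_p>0$, and let $h_j$ denote the complete symmetric polynomials. Let $\LL=\{\ell_1<\dots<\ell_p\}$ be a random subset of $\Z_{\geqslant0}$ with probabilities proportional to
\begin{equation}\label{eq:schur}
\det\big[h_{\ell_j-i+1}(y_1,\dots,y_p)\big]_{i,j=1}^p\ \det\Big[\frac{t^{\ell_j-i+1}}{(\ell_j-i+1)!}\Big]_{i,j=1}^p,
\end{equation}
where entries with $\ell_j-i+1<0$ vanish. These weights are positive: by the Jacobi--Trudi identity they equal $s_\mu(y)\,t^{|\mu|}\dim\mu/|\mu|!$, where $\mu$ is the partition with parts $\ell_j-j+1$. This is a Schur measure \cite{Ok}.

For a function $\Phi$ and disjoint contours $\Gamma$ (for $z$) and $\Gamma'$ (for $w$), put
\[
D(\Phi)=\sum_{m\geqslant0}\frac{(-1)^m}{m!}\int_{\Gamma^m}\int_{\Gamma'^m}\det\Big[\frac1{z_i-w_j}\Big]_{i,j=1}^m\prod_{i=1}^m\frac{\Phi(z_i)}{\Phi(w_i)}\,\frac{\dd z_i\,\dd w_i}{(2\pi\ii)^2(z_i-w_i)}.
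\]
The next lemma gives variants of standard formulas \cite{Ok,BC}, which we prove directly.

\begin{lem}\label{lem:schur}
Let $B(z)=e^{tz}\prod_{j=1}^p(1-z/y_j)$.
\begin{enumerate}
\item[1)] If $\mathcal C$ encloses the $y_j$, then
\[
\EE\prod_{\ell\in\LL}\frac1{1+\zeta q^\ell}=\frac{\Delta\big(B(qw)/B(w)\big)}{(-\zeta;q)_\infty}.
\]
\item[2)] For $n\geqslant1$ we have $\PP(\min\LL\geqslant n)=D(z^{-n}B(z))$. Here $\Gamma'$ is a clockwise loop around the $y_j$ in the right half-plane, and $\Gamma$ is a small counterclockwise circle around $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\HH\subset L^2(\mathcal C)$ be the closed span of $1,z,z^2,\dots$ The orthogonal projection onto $\HH$ is $P\eta(z)=\oint_{\mathcal C}\frac{\eta(w)}{w-z}\frac{\dd w}{2\pi\ii}$, for $z$ inside $\mathcal C$. Consider $K=I-BPB^{-1}$ on $\HH$. Taking $\Gamma'$ inside $\mathcal C$ and extracting the residue at $w=z$, we get
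\begin{equation}\label{eq:K}
K\eta(z)=B(z)\oint_{\Gamma'}\frac{\eta(w)}{B(w)(w-z)}\frac{\dd w}{2\pi\ii}\qquad(z\text{ outside }\Gamma').
\end{equation}
The integral is the sum of the principal parts of $\eta/B$, so $K\eta$ is $e^{tz}$ times a polynomial of degree less than $p$. Define $U:\C^p\to\HH$ and $V:\HH\to\C^p$ by
\[
Ue_i=z^{i-1}e^{tz},\qquad (V\eta)_i=\oint_{\mathcal C}\frac{w^{p-i}\eta(w)}{\prod_j(w-y_j)}\frac{\dd w}{2\pi\ii}.
\]
Since $(Vz^\ell)_i=h_{\ell-i+1}(y)$, the weight \eqref{eq:schur} is a minor of $V$ times a minor of $U$. By the Cauchy--Binet formula the weights sum to $\det(VU)$, so $VU$ is invertible. The range of $K$ lies in that of $U$, and $VK=V$ because $V$ vanishes on $B\HH$. Hence $K=U(VU)^{-1}V$. Let a bounded function $\psi$ on $\Z_{\geqslant0}$ act on $\HH$ by $z^\ell\mapsto\psi(\ell)z^\ell$. Cauchy--Binet again gives
\begin{equation}\label{eq:mult}
\EE\prod_{\ell\in\LL}\psi(\ell)=\frac{\det(V\psi U)}{\det(VU)}=\det\big(I+(\psi-I)K\big).
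\end{equation}

1) Let $Q\eta(z)=\eta(qz)$. It is trace class on $\HH$, and $\det(I+\zeta Q)=(-\zeta;q)_\infty$. Take $\psi=(I+\zeta Q)^{-1}$ in \eqref{eq:mult} and multiply by $\det(I+\zeta Q)$. The right-hand side becomes
\[
\det(I+\zeta Q-\zeta QK)=\det(I+\zeta QBPB^{-1}).
\]
The operator $QBPB^{-1}$ maps all of $L^2(\mathcal C)$ into $\HH$, so the determinant can be computed on $L^2(\mathcal C)$. There the kernel is $\frac{B(qw)}{B(w')(w'-qw)}$, and the Fredholm series is $\Delta(B(qw)/B(w))$.

2) Take $\psi(\ell)=\mathbf 1_{\ell\geqslant n}$ in \eqref{eq:mult}. We obtain $\sum_m\frac{(-1)^m}{m!}\sum_{0\leqslant \ell_1,\dots,\ell_m<n}\det[K(\ell_i,\ell_j)]$, where $K(\ell,\ell')$ is the coefficient of $z^\ell$ in $Kz^{\ell'}$. By \eqref{eq:K} and multilinearity,
\begin{equation}\label{eq:minor}
\det[K(\ell_i,\ell_j)]_{i,j=1}^m=\int_{\Gamma^m}\int_{\Gamma'^m}\det\Big[\frac1{w_j-z_i}\Big]\prod_{i=1}^m\frac{B(z_i)\,w_i^{\ell_i}}{B(w_i)\,z_i^{\ell_i+1}}\,\frac{\dd z_i\,\dd w_i}{(2\pi\ii)^2}.
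\end{equation}
The integral vanishes if some $\ell_i$ is negative, so we may sum over all integers $\ell_i<n$. Since $|z|<|w|$, we have $\sum_{\ell<n}w^\ell z^{-\ell-1}=(w/z)^n/(w-z)$, and the result follows.
\end{proof}

Let $\LL_M$ be the random set whose $p=NM$ parameters $y$ are
\begin{equation}\label{eq:y}
a_iq^{-j},\qquad 1\leqslant i\leqslant N,\quad 0\leqslant j<M.
\end{equation}

\begin{prop}\label{prop:compare}
Fix $N$, $t>0$, and integers $n$ and $d\geqslant1$. Put $\delta=q^d/(1-q)$. For all large $M$,
\[
\PP(\min\LL_M\geqslant n+2d)-3\delta\ \leqslant\ \PP(J\geqslant n)\ \leqslant\ \PP(\min\LL_M\geqslant n-2d)+3\delta.
\]
\end{prop}

\begin{proof}
With the parameters \eqref{eq:y}, the ratio in Lemma \ref{lem:schur} telescopes:
\[
\frac{B(qw)}{B(w)}=\varphi(w)\prod_{i=1}^N(1-q^Mw/a_i),
\]
where $\varphi$ is as in Theorem \ref{thm:cauchy}. Its poles are among the $a_i$, so in $\Delta$ we can shrink $\mathcal C$ to a circle independent of $M$. (Move one variable at a time, in steps of ratio larger than $q$, so that no pole $w_j=qw_i$ is met.) On this circle the ratio converges uniformly to $\varphi$. Thus
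\begin{equation}\label{eq:match}
\EE\prod_{\ell\geqslant J}\frac1{1+\zeta q^\ell}=\lim_{M\to\infty}\EE\prod_{\ell\in\LL_M}\frac1{1+\zeta q^\ell}.
\end{equation}
For every nonempty $S\subset\Z_{\geqslant0}$ and every integer $s$,
\[
\mathbf 1_{\min S\geqslant s+d}-\delta\ \leqslant\ \prod_{\ell\in S}\frac1{1+q^{\ell-s}}\ \leqslant\ \mathbf 1_{\min S\geqslant s-d}+\delta.
\]
Indeed the product lies in $[0,1]$, is at least $1-\sum_{\ell\in S}q^{\ell-s}$, and is at most $q^{s-\min S}$. Apply this to both sides of \eqref{eq:match} with $\zeta=q^{-s}$. The choice $s=n+d$ gives the lower bound, and $s=n-d$ the upper bound.
\end{proof}

\subsection{Rescaling and contours}

Fix $x$, and let $t$ be as in Theorem \ref{thm:main}. Throughout, $N$ is large. We check below that $f,\chi>0$, and that $g,\sigma>0$ in the third case. Since $\log q<0$, the event $\{\xi_N<x\}$ is $\{J\geqslant n_0\}$ for a positive integer $n_0$ of order $N$. Apply Proposition \ref{prop:compare} with $d=\lceil\log N\rceil$ and a sufficiently large $M=M(N)\geqslant N$. Then $\delta\to0$. By Lemma \ref{lem:schur}, it suffices to show that $D(z^{-n}B(z))$ has the announced limit for both choices $n=n_0\pm2d$.

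Put $r=\min(\alpha,q^\theta)<1$, and from now on set $k=0$ if $\alpha>q^\theta$. Exactly $k$ of the parameters \eqref{eq:y} equal $r$, and the others exceed $r$ by at least a positive constant. We substitute $z=r(1-\varepsilon v)$, where $0<\varepsilon=O(N^{-1/3})$ will be chosen in each case. Up to a constant factor, $z^{-n}B(z)$ becomes $v^kH_N(v)$, where
\[
H_N(v)=e^{-tr\varepsilon v}(1-\varepsilon v)^{-n}\prod_{y\neq r}\Big(1+\frac{r}{y-r}\,\varepsilon v\Big)
\]
and $y$ runs over \eqref{eq:y} with multiplicity. The numbers $r/(y-r)$ are positive and bounded, so the zeros of $H_N$ are real and tend to $-\infty$ uniformly. For fixed $l\geqslant1$, the $l$-th powers of these numbers sum to $NS_l+O(1)$, where
\[
S_l=\sum_{j\geqslant0}\Big(\frac{rq^j}{1-rq^j}\Big)^l.
\]
Expanding the logarithms gives, uniformly for $v$ in compact sets,
\begin{equation}\label{eq:taylor}
\log H_N(v)=(n-tr+NS_1)\,\varepsilon v+(n-NS_2)\frac{\varepsilon^2v^2}2+(n+NS_3)\frac{\varepsilon^3v^3}3+O(N^{-1/3}).
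\end{equation}
Outside compact sets we use the following inequality.

\begin{lem}\label{lem:rays}
Let $v_0\in\R$ be larger than all zeros of $H_N$, and suppose that $\Lambda=\varepsilon^{-1}-v_0>0$. On the two lines $v=v_0+s(1\pm\ii)$, $s\in\R$,
\[
\frac{\dd}{\dd s}\log|H_N(v)|\leqslant\frac{H_N'(v_0)}{H_N(v_0)}-\frac{2ns^2}{\Lambda(2\Lambda^2+3s^2)}.
\]
\end{lem}

\begin{proof}
For real $u\neq v_0$ we have $|v-u|^2=(v_0-u)^2+2(v_0-u)s+2s^2$, and therefore
\[
\frac{\dd}{\dd s}\log|v-u|=\frac1{v_0-u}-\frac{2s^2}{(v_0-u)|v-u|^2}.
\]
Sum this over the zeros $u$ of $H_N$, and over the pole $u=\varepsilon^{-1}$ with weight $-n$. The first terms, together with $-tr\varepsilon$ from the exponential, add up to $H_N'(v_0)/H_N(v_0)$. The second term is nonpositive for each zero. For the pole it contributes $-2ns^2/(\Lambda|v-\varepsilon^{-1}|^2)$, and $|v-\varepsilon^{-1}|^2=\Lambda^2-2\Lambda s+2s^2\leqslant2\Lambda^2+3s^2$.
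\end{proof}

We now fix $v_0=x-2$ and choose contours that do not depend on $N$. Let $\Gamma$ consist of the two rays $v_0+s(1\pm\ii)$, $s\geqslant|v_0|+3$, joined by segments to the point $2$. Let $\Gamma'$ consist of the two rays with $s\leqslant-|v_0|-3$, joined by segments to the point $1$. Orient both upwards. Then $\Re(z-w)\geqslant1$ for $z\in\Gamma$ and $w\in\Gamma'$.

\begin{prop}\label{prop:limit}
Suppose that $H_N$ converges locally uniformly to an entire function $H$ without zeros, and that
\[
\text{(a) $n\varepsilon^3$ has a positive limit,}\qquad\text{or}\qquad\text{(b) $H'(v_0)/H(v_0)<-1$.}
\]
Then $D(z^{-n}B(z))$ converges to the Fredholm series $\det(I-K_\Phi)_{L^2(0,\infty)}$, where $\Phi(v)=v^kH(v)$ and the integrals defining $K_\Phi$ are taken over $\Gamma$ and $\Gamma'$.
\end{prop}

\begin{proof}
The series $D$ is unchanged by an affine change of variable, and by multiplying its argument by a constant. Hence $D(z^{-n}B(z))=D(\Phi_N)$ with $\Phi_N=v^kH_N$, for one loop around $\varepsilon^{-1}$ and another around the zeros, which lie in $(-\infty,0]$. As $\Phi_N$ is a rational function times $e^{-tr\varepsilon v}$, the first loop can be opened to the right onto $\Gamma$, and the second to the left onto $\Gamma'$. Both come out oriented downwards, and reversing both changes nothing.

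There is an $R$ such that, for all large $N$, the bound in Lemma \ref{lem:rays} is at most $-1$ whenever $|s|\geqslant R$. Under (b) this is immediate. Under (a), the first term of the bound converges, while the subtracted term increases with $|s|$ and tends to $R^2\lim n\varepsilon^3$ at $|s|=R$. Integrating from $s=\pm R$, we find
\[
|H_N(v)|\leqslant Ce^{-s}\quad(s\geqslant R),\qquad |H_N(v)|^{-1}\leqslant Ce^{-|s|}\quad(s\leqslant-R),
\]
with $C$ independent of $N$. By dominated convergence, $\Phi_N\to\Phi$ in $L^1(\Gamma)$ and $1/\Phi_N\to1/\Phi$ in $L^1(\Gamma')$. Since $|z_i-w_j|\geqslant1$, every term of $D(\Phi_N)$ converges, and Hadamard's inequality bounds the $m$-th term by $m^{m/2}(\|\Phi_N\|_1\|1/\Phi_N\|_1)^m/m!$. Thus $D(\Phi_N)\to D(\Phi)$.

Finally, expand $\det[K_\Phi(\lambda_i,\lambda_j)]$ as in \eqref{eq:minor} and integrate over the $\lambda_i$, using $\int_0^\infty e^{-\lambda(z-w)}\dd\lambda=1/(z-w)$. All integrals converge absolutely, and the Fredholm series of $K_\Phi$ becomes $D(\Phi)$.
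\end{proof}

\subsection{Case $\alpha\geqslant q^\theta$, Tracy--Widom and critical fluctuations}

Here $r=q^\theta$. Put $\gamma=S_2+S_3$. Each summand $\beta=q^{\theta+j}/(1-q^{\theta+j})$ of \eqref{eq:psi} satisfies $\partial_\theta\beta=(\log q)\beta(1+\beta)$. Hence
\[
\Psi_q'(\theta)=(\log q)^2(S_1+S_2),\qquad \Psi_q''(\theta)=(\log q)^3(S_1+3S_2+2S_3),
\]
which gives
\[
\kappa r=S_1+S_2,\qquad f=S_2>0,\qquad \chi=|\log q|^3\gamma>0,\qquad b=\frac c{2\gamma^{2/3}}.
\]
The scaling of Theorem \ref{thm:main} therefore reads
\[
tr=(S_1+S_2)N+cN^{2/3},\qquad n=S_2N+cN^{2/3}+(b^2-x)(\gamma N)^{1/3}+O(\log N).
\]
Take $\varepsilon=(\gamma N)^{-1/3}$. By \eqref{eq:taylor}, $\log H_N(v)\to v^3/3+bv^2+(b^2-x)v$. Moreover $n\varepsilon^3\to S_2/\gamma>0$, so Proposition \ref{prop:limit} applies with
\[
\Phi(v)=\text{const}\cdot v^k\exp\big((v+b)^3/3-x(v+b)\big).
\]
In $K_\Phi$, take $z+b$ and $w+b$ as integration variables. The cubic term allows us to turn the rays from $\pm\pi/4$ to $\pm\pi/3$, and from $\pm3\pi/4$ to $\pm2\pi/3$. We obtain the kernel of Definition \ref{def:laws} for $(z-b)^ke^{z^3/3}$, evaluated at $(x+\lambda,x+\lambda')$ and multiplied by $e^{b(\lambda-\lambda')}$. This last factor cancels in the Fredholm series. The limit is thus $F_{\rm GUE}(x)$ if $\alpha>q^\theta$, where $k=0$, and $F_{{\rm BBP},k,\mathbf b}(x)$ if $\alpha=q^\theta$.

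\begin{rem}
Unequal parameters $b_i$, which are the subject of a remark in \cite{Bar}, arise in the same way. Suppose that $a_i=q^{\theta+\tilde b_iN^{-1/3}}$ for $i\leqslant k$, and that the other rates are fixed and exceed $r=q^\theta$. The factor $v^k$ becomes $\prod_{i\leqslant k}(v-v_i)$, with $v_i=(1-a_i/r)/\varepsilon\to\chi^{1/3}\tilde b_i$. Move bounded parts of $\Gamma$ and $\Gamma'$ so that they pass to the right of these points. The same proof then gives the law associated with $e^{z^3/3}\prod_i(z-b_i)$, where $b_i=b+\chi^{1/3}\tilde b_i$.
\end{rem}

\subsection{Case $\alpha<q^\theta$, Gaussian fluctuations}

Here $r=\alpha$, and $\Psi_q'(A)=(\log q)^2(S_1+S_2)$. Definition \ref{def:constants} gives $g=\kappa\alpha-S_1$ and
\[
\frac{\sigma}{(\log q)^2}=g-S_2=\sum_{j\geqslant0}\alpha q^j\Big(\frac1{(1-q^{\theta+j})^2}-\frac1{(1-\alpha q^j)^2}\Big)>0.
\]
In particular $g>0$. Take $\varepsilon=((g-S_2)N)^{-1/2}$. The scaling reads
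\[
tr=(g+S_1)N+cN^{1/2},\qquad n=gN+cN^{1/2}-x/\varepsilon+O(\log N).
\]
By \eqref{eq:taylor}, $H_N(v)\to H(v)=e^{v^2/2-xv}$. Since $H'(v_0)/H(v_0)=v_0-x=-2$, Proposition \ref{prop:limit} applies with $\Phi(v)=v^ke^{v^2/2-xv}$.

It remains to turn the contours into those of Definition \ref{def:laws}. For $\lambda\geqslant0$, the function $H(v)e^{-\lambda v}$ is a constant multiple of
\[
\exp\big((v-v_0)^2/2-(2+\lambda)(v-v_0)\big).
\]
It decays exponentially when $|\arg(v-v_0)|$ stays in a compact subset of $[\pi/4,\pi/2)$, and its reciprocal does so when $|\arg(v-v_0)|\in[3\pi/4,\pi]$. The deformation is therefore allowed, and $K_\Phi(\lambda,\lambda')$ is the kernel defining $G_k$, evaluated at $(x+\lambda,x+\lambda')$. The limit is $G_k(x)$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
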